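\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}\,}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
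\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\title[Murphy's law in Picard number one]{Murphy's law for projective manifolds\\ of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using degeneracy loci of skew-symmetric forms, we show that Vakil's
Murphy's law holds for the deformation spaces of complex projective manifolds
with Picard group $\Z$, in each dimension at least two.
The manifolds are simply connected and have very ample canonical bundle.
In particular, every singularity type defined over $\Q$ occurs for a smooth
$3$-fold in $\PP^6$ whose Picard group is generated by the hyperplane class.
\end{abstract}

\maketitle

\section{Introduction}

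We say that two complete local $\C$-algebras $R$ and $R'$ have the same
\textit{singularity type} if $R[[x_1,\dots,x_a]]\simeq R'[[y_1,\dots,y_b]]$ for some $a,b\ge 0$.
For a projective manifold $X$, the singularity type of its versal deformation space $\Def_X$
is that of the moduli problem at $X$.
The space $\Def_X$ is smooth for Fano manifolds, for Calabi--Yau manifolds,
and for complete intersections in projective spaces.
For manifolds of general type, on the contrary, anything can happen.
This is \textit{Murphy's law}, due to Vakil, which reads as follows over $\C$.

\begin{thm}[{\cite[Theorem 1.1, M2]{Va}}]\label{thm_vakil}
Let $T$ be a scheme of finite type over $\Q$ and let $p\in T(\C)$.
There is a smooth projective surface $B$ with very ample canonical bundle such that
$\Def_B$ has the singularity type of $(T_\C,p)$.
\end{thm}

Vakil encodes $(T,p)$ in a configuration of points and lines in $\PP^2$, blows up the points,
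and takes an abelian cover. The singularity is thus recorded by divisor classes,
and the Picard number grows with the configuration.
One can lower the Picard number to two by blowing up a projective space along $B$
and cutting with sufficiently ample divisors.
By the Lefschetz theorem, further cutting does not remove the second class.
As far as we know, it has remained open whether Murphy's law holds in Picard number one.
We prove that it does, in every dimension where obstructions can occur.

\begin{thm}\label{mainthm}
Let $T$ be a scheme of finite type over $\Q$, let $p\in T(\C)$, and let $n\ge 2$.
There is a simply connected projective manifold $X$ of dimension $n$ such that
$\Pic X\simeq \Z$, the canonical bundle $K_X$ is very ample, and
$\Def_X$ has the singularity type of $(T_\C,p)$.
For $n\ge 3$, one can take $X\subset \PP^N$ with $N$ as in Table \ref{tb}, in such a way that
$H^2(X,\Z)$ is generated by the hyperplane class.
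\end{thm}

For instance, $T=\Spec \Q[x]/(x^m)$ gives manifolds of Picard number one whose deformation space
is everywhere non-reduced of multiplicity $m$.
A union of $m$ concurrent lines gives manifolds of Picard number one
whose deformation space has exactly $m$ irreducible components.

Let $\cE$ be a vector bundle of rank $2k+c$ on $\PP^N$.
We regard a section $\omega$ of $\wedge^2\cE(t):=(\wedge^2\cE)\otimes\cO(t)$ as a skew-symmetric map
$\cE^*(-t)\to\cE$, and write
\[
X_\omega=\{x\in \PP^N \mid \operatorname{rank}\omega(x)\le 2k\}.
\]
We call $X_\omega$ a \textit{Pfaffian locus} of corank $c$.
Its expected codimension is $\binom{c}{2}$.
The manifolds in Theorem \ref{mainthm} are Pfaffian loci for $n\ge3$.
Table \ref{tb} gives the corank and the dimension of the ambient space.
Neither depends on the singularity.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
$n$ & $c$ & $N$\\
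\midrule
$3,4,5,6$ & $3$ & $n+3$\\
$\ge 7$ & $\lceil n/2\rceil$ & $n+\binom{c}{2}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Pfaffian loci satisfying Murphy's law}\label{tb}
\end{table}

We deduce Theorem \ref{mainthm} from the following comparison,
in which the vector bundle is arbitrary.

\begin{thm}\label{thm_comparison}
Let $c\ge 3$, $k\ge1$, $3\le n\le 2c$ and $N=n+\binom c2$.
Let $\cE$ be a vector bundle of rank $2k+c$ on $\PP^N$.
For $t\gg0$ and a general $\omega\in H^0(\wedge^2\cE(t))$, the Pfaffian locus $X=X_\omega$ has the following properties.
\begin{enumerate}
\item $X$ is a simply connected manifold of dimension $n$ with very ample canonical bundle,
and $\Pic X=H^2(X,\Z)$ is generated by $\cO_X(1)$.
\item $\Def_X$ has the same singularity type as the versal deformation space of $\cE$.
\end{enumerate}
\end{thm}

The two parts rely on two features of skew-symmetric forms.
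A degeneracy locus usually carries a new divisor class, the determinant of the image of the map.
Here the Pfaffian makes this class a multiple of the hyperplane class.
Moreover, the normal bundle of the universal Pfaffian variety extends to a Cohen--Macaulay module
whose linear relations are exactly the infinitesimal changes of basis.
This forces every deformation of $X$ to come from a deformation of the pair $(\cE,\omega)$.

Pfaffian loci of corank three were studied by Okonek \cite{Ok} and Walter \cite{Wa}.
When $\cE$ is a sum of line bundles and $c=3$, their normal sheaves and Hilbert schemes
are described by Kleppe and Mir\'o-Roig \cite{KM}, and the Hilbert scheme is smooth.
The idea of comparing a Hilbert scheme with the deformation space of a module or a sheaf
is familiar from the theory of space curves \cite{MP}.
We obtain our resolutions by the geometric technique of Kempf, Lascoux and Weyman \cite{We},
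and transport them to $\PP^N$ as is done for orbital degeneracy loci in \cite{BFMT}.

Lefschetz theorems for the cohomology and the Picard group of skew-symmetric degeneracy loci
are due to Debarre \cite{Deb}.
Since we also want the fundamental group, we give a direct proof of Theorem \ref{thm_comparison} (1).
It adapts the description of zero loci as linear sections in \cite[Proposition 4.1]{IIM}.

\medskip
The plan of the paper is the following.
In Section \ref{sec_linear}, we realize Pfaffian loci as linear sections and prove Theorem \ref{thm_comparison} (1).
In Section \ref{sec_resolution}, we resolve their structure sheaves and normal bundles.
In Section \ref{sec_deformation}, we use these resolutions to prove Theorem \ref{thm_comparison} (2).
In Section \ref{sec_murphy}, we construct the vector bundles and prove Theorem \ref{mainthm}.
The ground field is always $\C$. We do not treat the part of Vakil's theorem which concerns
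positive or mixed characteristic.

\section{Pfaffian loci as linear sections}\label{sec_linear}

In this section and the next two, we fix $c,k,n,N$ and $\cE$ as in Theorem \ref{thm_comparison}, and put
\[
r=2k+c,\qquad \gamma=\binom c2=N-n,\qquad \PP=\PP^N .
\]

Let $V$ be a vector space of dimension $r$.
Let $Y\subset\wedge^2V$ be the reduced subvariety of tensors of rank at most $2k$,
and let $Y^\circ\subset Y$ be the locus of rank exactly $2k$.
After trivializing $\cE$ and $\cO(t)$ on an open subset of $\PP$,
a section $\omega$ of $\wedge^2\cE(t)$ becomes a morphism to $\wedge^2V$.
We give $X_\omega$ the scheme structure of $\omega^{-1}(Y)$.
We call $\omega$ \textit{transverse} if these local morphisms avoid $Y\setminus Y^\circ$
and are transverse to $Y^\circ$.
Both definitions are independent of the trivializations,
since $Y$ and $Y^\circ$ are stable under $GL(V)$ and under scalar multiplication.

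Our aim here is the following proposition.

\begin{prop}\label{prop_topology}
For $t\gg0$, a general $\omega\in H^0(\wedge^2\cE(t))$ is transverse,
and $X=X_\omega$ satisfies Theorem \ref{thm_comparison} (1).
\end{prop}

We start with the universal situation.

\begin{lem}\label{lem_orbit}
The variety $Y^\circ$ is smooth and connected of codimension $\gamma$ in $\wedge^2V$,
and $\pi_i(Y^\circ)=0$ for $1\le i\le 3$.
If $y\in Y^\circ$ has image $R\subset V$, the normal space of $Y^\circ$ at $y$ is the quotient $\wedge^2(V/R)$ of $\wedge^2V$.
The codimension of $Y\setminus Y^\circ$ in $\wedge^2V$ is $\gamma+2c+1$.
\end{lem}

\begin{proof}
The set $Y^\circ$ is the $GL(V)$-orbit of $y$, and $y$ is a non-degenerate element of $\wedge^2R$.
Hence the tangent space at $y$ is $\mathfrak{gl}(V)\cdot y=R\wedge V$,
which is the kernel of $\wedge^2V\to\wedge^2(V/R)$.
This gives the normal space and the codimension.
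The same computation for smaller ranks shows that $Y\setminus Y^\circ$ has codimension $\binom{c+2}{2}=\gamma+2c+1$.

The stabilizer of $y$ is
\[
\Gamma=\bigl(Sp(2k)\times GL(c)\bigr)\ltimes\Hom(V/R,R).
\]
It is connected.
The map $\pi_i(\Gamma)\to\pi_i(GL(V))$ is bijective for $i=1$ and surjective for $i=3$,
because $Sp(2k)$ is simply connected and $c\ge2$.
Since $\pi_2$ of a Lie group vanishes, the homotopy sequence of $\Gamma\to GL(V)\to Y^\circ$ proves the remaining assertion.
\end{proof}

We use the Lefschetz theorem for quasi-projective varieties in the following form
\cite[Part II, Section 1.2]{GM}.
Let $\Sigma$ be a smooth connected locally closed subvariety of a projective space,
and let $L$ be a general linear subspace of codimension $\dim\Sigma-n$.
Then $\pi_i(\Sigma\cap L)\to\pi_i(\Sigma)$ is bijective for $i<n$.

\begin{proof}[Proof of Proposition \ref{prop_topology}]
Write $\PP=\PP(U)$ for the space of lines in $U$, and set $E=H^0(\wedge^2\cE(t-1))$.
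For $t\gg0$, the maps
\[
E\otimes\cO(1)\to\wedge^2\cE(t),\qquad E\otimes U^*\to H^0(\wedge^2\cE(t))
\]
are surjective.
The first one defines a smooth surjective morphism of total spaces
\[
\PP(E\oplus U)\setminus\PP(E)=\Tot(E\otimes\cO(1))\longrightarrow\Tot(\wedge^2\cE(t)).
\]
Let $\Sigma$ and $\Sigma'$ be the inverse images of the loci of rank equal to $2k$ and of rank less than $2k$, respectively.
Then $\Sigma\to\PP$ is a locally trivial fibration whose fiber is the product of $Y^\circ$ and a vector space.
By Lemma \ref{lem_orbit}, $\Sigma$ is smooth and connected of codimension $\gamma$,
the map $\pi_i(\Sigma)\to\pi_i(\PP)$ is bijective for $i\le3$, and
$\Sigma'$ has codimension $\gamma+2c+1>N$.

A general linear subspace $L\subset\PP(E\oplus U)$ of dimension $N$ is disjoint from $\PP(E)$.
Hence it is the graph of a general element of $E\otimes U^*$,
whose image $\omega\in H^0(\wedge^2\cE(t))$ is general as well.
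The subspace $L$ misses $\Sigma'$ and is transverse to $\Sigma$ by Bertini's theorem.
Therefore $\omega$ is transverse, and the projection to $\PP$ identifies $\Sigma\cap L$ with $X=X_\omega$.
In particular, $X$ is smooth of dimension $n$.

Since $n\ge3$, the Lefschetz theorem shows that $X$ is connected and simply connected,
and that $\pi_2(X)\to\pi_2(\PP)$ is bijective.
By the Hurewicz theorem, $H^2(X,\Z)$ is freely generated by the hyperplane class.
As $H^1(\cO_X)=0$, we obtain $\Pic X=H^2(X,\Z)$.

It remains to compute $K_X$.
Let $\cR_X\subset\cE|_X$ be the image of $\omega|_X$, and let $\cQ_X$ be the cokernel.
Then $\omega|_X$ is an everywhere non-degenerate section of $\wedge^2\cR_X(t)$, so that
$\omega^{\wedge k}$ trivializes $(\det\cR_X)(kt)$.
Writing $\det\cE=\cO(e)$, we get $\det\cQ_X=\cO_X(e+kt)$.
By Lemma \ref{lem_orbit}, the normal bundle of $X$ in $\PP$ is
\begin{equation}\label{eq_normal}
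\cN_X=\wedge^2\cQ_X(t).
\end{equation}
The adjunction formula gives
\[
K_X=\cO_X\bigl((c-1)(e+kt)+\gamma t-N-1\bigr),
\]
which is very ample for $t\gg0$.
\end{proof}

\begin{rmk}
For $n=3,4$, the proof shows that the pair $(\PP,X)$ is $n$-connected.
Thus, outside the middle degree, $X$ has the same integral cohomology groups as a complete intersection.

The argument fails for degeneracy loci of maps without symmetry.
Indeed, the variety of $a\times b$ matrices of a fixed rank strictly between $0$ and $\min\{a,b\}$ has $\pi_2\simeq\Z$.
\end{rmk}

\section{Resolutions of Pfaffian loci}\label{sec_resolution}

Let $\omega$ be a transverse section and $X=X_\omega$.
By \eqref{eq_normal}, there is an exact sequence of sheaves on $\PP$
\begin{equation}\label{eq_K}
0\to\cK\to\wedge^2\cE(t)\to\cN_X\to0 ,
\end{equation}
which defines $\cK$.
A local endomorphism $a$ of $\cE$ acts on $\wedge^2\cE(t)$ as a derivation, and $a\cdot\omega$ is a section of $\cK$.
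This gives a homomorphism
\[
\varphi\colon\cEnd\cE\to\cK,\qquad a\mapsto a\cdot\omega .
\]
The purpose of this section is to prove the following.

\begin{prop}\label{prop_vanishing}
For $t\gg0$ and every transverse $\omega\in H^0(\wedge^2\cE(t))$,
\begin{enumerate}
\item $H^1(\cO_X(1))=H^2(\cO_X)=0$, and
\item $\varphi$ induces isomorphisms $H^j(\cEnd\cE)\to H^j(\cK)$ for $j=1,2$.
\end{enumerate}
\end{prop}

\subsection{The universal case}

Let $S=\Sym(\wedge^2V^*)$ be the coordinate ring of $\wedge^2V$, with its standard grading.
On the Grassmannian $G=G(2k,V)$ of $2k$-dimensional subspaces, consider the tautological sequence
\[
0\to\cR\to V\otimes\cO_G\to\cQ\to0 ,
\]
and let $Z=\Tot(\wedge^2\cR)$.
We denote a bundle on $G$ and its pullback to $Z$ by the same letter.
The natural morphism $q\colon Z\to\wedge^2V$ is proper with image $Y$, and is an isomorphism over $Y^\circ$.
We set
\[
M=H^0(Z,\wedge^2\cQ).
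\]
This is a finitely generated graded $GL(V)$-equivariant $S$-module.
Away from $Y\setminus Y^\circ$, the associated sheaf is the normal bundle of $Y^\circ$.

We recall the part of Bott's theorem that we need \cite[Corollary 4.1.9]{We}.
Let $\alpha\in\Z^c$ and $\beta\in\Z^{2k}$ be non-increasing sequences, and put
\begin{equation}\label{eq_nu}
\nu=(\alpha,\beta)+(c,\dots,2,1,\ 0,-1,\dots,1-2k).
\end{equation}
If $\nu$ has a repeated entry, all cohomology groups of $S_\alpha\cQ\otimes S_\beta\cR$ on $G$ vanish.
If $\nu$ is strictly decreasing, the higher cohomology vanishes and $H^0$ is the irreducible representation $S_{(\alpha,\beta)}V$.

We also use the decomposition \cite[Proposition 2.3.8]{We}
\begin{equation}\label{eq_plethysm}
\Sym^d(\wedge^2\cR^*)=\bigoplus_m S_{\beta(m)}\cR,\qquad \beta(m)=(-m_1,-m_1,\dots,-m_k,-m_k),
\end{equation}
where $m$ runs over the sequences $0\le m_1\le\dots\le m_k$ with sum $d$.

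\begin{lem}\label{lem_bott}
Let $\cV$ be $\cO$ or $\wedge^2\cQ$. Then
\[
H^i(Z,\cV)=H^i(Z,\cV^*\otimes K_Z)=0\qquad\text{for all } i>0 .
\]
\end{lem}

\begin{proof}
The cohomology of $\cV$ on $Z$ is that of $\cV\otimes\Sym(\wedge^2\cR^*)$ on $G$.
For each summand in \eqref{eq_plethysm}, the sequence \eqref{eq_nu} is strictly decreasing,
since $\alpha$ is $(0,\dots,0)$ or $(1,1,0,\dots,0)$ and $\beta(m)$ has no positive entry.
This proves the first vanishing.

We have $K_G\simeq(\det\cR)^{2k+c}$ and $\det\wedge^2\cR=(\det\cR)^{2k-1}$, and hence $K_Z\simeq(\det\cR)^{c+1}$.
For the second vanishing, we therefore consider $S_\alpha\cQ\otimes S_\beta\cR$
with $S_\alpha\cQ=\cV^*$ and $\beta=\beta(m)+(c+1,\dots,c+1)$.
The last $2k$ entries of $\nu$ are strictly decreasing and begin with
\[
b,\ b-1,\qquad\text{where } b=c+1-m_1\le c+1 .
\]

If $\cV=\cO$, the first $c$ entries of $\nu$ are $c,\dots,2,1$.
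For $b\ge1$, one of $b$ and $b-1$ is among them.
For $b\le0$, the sequence $\nu$ is strictly decreasing.

If $\cV=\wedge^2\cQ$, then $\alpha=(0,\dots,0,-1,-1)$ and the first $c$ entries of $\nu$ are $c,\dots,3,1,0$.
Since $c\ge3$, one of $b$ and $b-1$ is among them whenever $0\le b\le c+1$.
For $b<0$, the sequence $\nu$ is strictly decreasing.

In no case is there higher cohomology.
\end{proof}

\begin{lem}\label{lem_module}
Let $I\subset S$ be the ideal of $Y$.
\begin{enumerate}
\item The natural map $S/I\to H^0(Z,\cO)$ is bijective, and $\wedge^2V\otimes S\to M$ is surjective.
\item The $S$-modules $S/I$ and $M$ have projective dimension $\gamma$.
\item The kernel of $\wedge^2V\otimes S_1\to M_1$ is the copy of $\mathfrak{gl}(V)$ formed by the linear maps
$y\mapsto a\cdot y$ with $a\in\mathfrak{gl}(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq_plethysm} and Bott's theorem, the degree $d$ part $M_d$ is the sum of the spaces
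$H^0(G,\wedge^2\cQ\otimes S_{\beta(m)}\cR)$, which are pairwise non-isomorphic irreducible representations.
The space $\wedge^2V\otimes S_d$ generates the bundle $\wedge^2\cQ\otimes\Sym^d(\wedge^2\cR^*)$,
so it maps non-trivially to each of these representations.
By Schur's lemma, it maps onto $M_d$.
In the same way $S\to H^0(Z,\cO)$ is surjective.
Its kernel is $I$, because $Z$ is reduced and $q(Z)=Y$.

(2) Let $\cV$ be as in Lemma \ref{lem_bott}.
We have $\dim\wedge^2V-\dim Z=\gamma$.
The first vanishing in Lemma \ref{lem_bott} and Grothendieck duality for $q$ give
\[
\Ext^i_S\bigl(H^0(Z,\cV),S\bigr)\simeq H^{i-\gamma}(Z,\cV^*\otimes K_Z).
\]
By the second vanishing, this group is zero for $i\ne\gamma$.

(3) Pieri's formula gives
\[
\wedge^2V\otimes S_1=\wedge^2V\otimes\wedge^2V^*\simeq S_{(1,1,0,\dots,0,-1,-1)}V\oplus\mathfrak{sl}(V)\oplus\C ,
\]
and $M_1$ is the first summand.
By (1), the kernel has dimension $r^2$.
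It contains the maps $y\mapsto a\cdot y$, since $a\cdot y\in R\wedge V$ for $y\in\wedge^2R$.
These maps form a space of dimension $r^2$, because $\mathfrak{gl}(V)$ acts faithfully on $\wedge^2V$ for $r\ge3$.
\end{proof}

\subsection{The relative case}

For a finite-dimensional rational representation $W$ of $GL(V)$,
let $W(\cE)$ be the vector bundle associated with $W$ and the frame bundle of $\cE$.
An equivariant graded homomorphism $W\otimes S(-j)\to W'\otimes S(-j')$
is the same as an equivariant linear map $W\to W'\otimes S_{j-j'}$.
Evaluating the polynomials at $\omega$, we obtain a homomorphism
\[
W(\cE)(-jt)\to W'(\cE)(-j't).
\]
In this way, a complex of equivariant graded free $S$-modules gives a complex of vector bundles on $\PP$.
In a local trivialization, it is the pullback of the original complex by the morphism $\omega$.

\begin{proof}[Proof of Proposition \ref{prop_vanishing}]
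Since $GL(V)$ is reductive, the minimal graded free resolutions of $S/I$ and $M$ can be taken to be equivariant.
Their $i$-th terms are sums of modules $W\otimes S(-j)$ with $j\ge i$.
We apply the above construction to both resolutions, and twist the second one by $\cO(t)$.

Away from $Y\setminus Y^\circ$, both modules are vector bundles on the smooth subvariety $Y^\circ$.
Since $\omega$ is transverse, local equations of $Y^\circ$ pull back to a regular sequence,
and the two complexes remain resolutions.
By Lemma \ref{lem_module}, they have the form
\begin{gather}
0\to\cG_\gamma\to\dots\to\cG_1\to\cO_\PP\to\cO_X\to0,\label{eq_resO}\\
0\to\cH_\gamma\to\dots\to\cH_2\to\cH_1\oplus\cEnd\cE\to\wedge^2\cE(t)\to\cN_X\to0 .\label{eq_resN}
\end{gather}
Here the map $\cEnd\cE\to\wedge^2\cE(t)$ is $\varphi$, and
each $\cG_i$ and each $\cH_i$ is a sum of bundles $W(\cE)(-jt)$ with $j\ge1$.
Only finitely many pairs $(W,j)$ occur, and they do not depend on $t$ or $\omega$.
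By Serre duality and Serre vanishing, for $t\gg0$ the bundles $\cG_i$, $\cG_i(1)$ and $\cH_i$
have no cohomology in degrees less than $N$.

It follows from \eqref{eq_resO} that the ideal sheaf $\cI_X$ satisfies $H^j(\cI_X)=H^j(\cI_X(1))=0$ for $j\le N-\gamma=n$.
Since $n\ge3$, we obtain (1).

By \eqref{eq_resN}, the sheaf $\cK$ is quasi-isomorphic to the complex
\[
\cH_\gamma\to\dots\to\cH_2\to\cH_1\oplus\cEnd\cE ,
\]
whose last term is placed in degree zero.
It contains $\cEnd\cE$ as a subcomplex, and the inclusion represents $\varphi$.
The quotient complex has $\cH_i$ in degree $1-i$, so its hypercohomology vanishes in degrees at most $N-\gamma=n$.
The long exact sequence now gives (2).
\end{proof}

\section{Deformations of Pfaffian loci}\label{sec_deformation}

In this section, we complete the proof of Theorem \ref{thm_comparison}.

We work with functors on local Artinian $\C$-algebras with residue field $\C$, for which we refer to \cite{Sc,Se}.
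From now on $\Def$ denotes the functor of flat deformations, and $\Hilb_X$ the functor of embedded deformations of $X$ in $\PP$.
All the functors below satisfy Schlessinger's conditions and have hulls.
We write $F\sim F'$ if the hulls of $F$ and $F'$ have the same singularity type.
This is the case when there is a smooth morphism $F\to F'$,
since the hull of $F$ is then a power series ring over that of $F'$.
Smoothness can be tested on small extensions
\begin{equation}\label{eq_small}
0\to\C\varepsilon\to A'\to A\to0 .
\end{equation}

Let $t\gg0$, let $\omega$ be transverse, and let $X=X_\omega$.
An element of $\Def_{(\cE,\omega)}(A)$ is a vector bundle $\cE_A$ on $\PP\times\Spec A$ with a section $\omega_A$ of $\wedge^2\cE_A(t)$,
together with an identification of the closed fiber with $(\cE,\omega)$.
The subscheme $X_{\omega_A}=\omega_A^{-1}(Y)$ is locally defined by $\gamma$ equations which form a regular sequence on the closed fiber.
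Hence it is flat over $A$, and we have morphisms
\begin{equation}\label{eq_diagram}
\Def_\cE\longleftarrow\Def_{(\cE,\omega)}\longrightarrow\Hilb_X\longrightarrow\Def_X .
\end{equation}

\begin{prop}\label{prop_smooth}
The morphism $\Def_{(\cE,\omega)}\to\Hilb_X$ is smooth.
\end{prop}

\begin{proof}
Take a small extension \eqref{eq_small}, a deformation $(\cE_A,\omega_A)$ over $A$, and
an embedded deformation $X'$ over $A'$ which lifts $X_{\omega_A}$.
We must find a lift of $(\cE_A,\omega_A)$ to $A'$ whose Pfaffian locus is $X'$.

Choose an affine open cover $\{U_i\}$ of $\PP$ which trivializes $\cE_A$ and $\cO(t)$,
and a lift $(\cE_i,\omega_i)$ of $(\cE_A,\omega_A)$ on each $U_i$.
The lifts of $X_{\omega_A}$ over $U_i$ form a torsor under $H^0(U_i,\cN_X)$.
If $f$ is a local equation of $Y^\circ$ and $\eta$ is a local section of $\wedge^2\cE(t)$, then
\[
f(\omega_i+\varepsilon\eta)=f(\omega_i)+\varepsilon\,df_{\omega}(\eta).
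\]
Thus, replacing $\omega_i$ by $\omega_i+\varepsilon\eta$ translates $X_{\omega_i}$ by the image of $\eta$
under the surjection in \eqref{eq_K}.
Since $U_i$ is affine, we may assume that $X_{\omega_i}=X'|_{U_i}$ for all $i$.
This equality is preserved exactly when $\eta$ is a section of $\cK$.

On $U_i\cap U_j$, choose isomorphisms $g_{ij}\colon\cE_j\to\cE_i$ which lift the identity of $\cE_A$, and write
\[
g_{ij}g_{jl}=(1+\varepsilon a_{ijl})\,g_{il},\qquad g_{ij}\omega_j=\omega_i+\varepsilon\kappa_{ij}.
\]
Then $(a_{ijl})$ is a \v{C}ech $2$-cocycle of $\cEnd\cE$.
The sections $g_{ij}\omega_j$ and $\omega_i$ define the same subscheme, so $\kappa_{ij}$ is a section of $\cK$.
Computing $g_{ij}g_{jl}\omega_l$ in two ways, we find
\begin{equation}\label{eq_cocycle}
\varphi(a_{ijl})=\kappa_{ij}+\kappa_{jl}-\kappa_{il}.
\end{equation}
Hence the class of $(a_{ijl})$ maps to zero in $H^2(\cK)$.
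By Proposition \ref{prop_vanishing} (2), $(a_{ijl})$ is a coboundary.
After changing the $g_{ij}$, we may assume that $a_{ijl}=0$.

Now $(\kappa_{ij})$ is a $1$-cocycle of $\cK$ by \eqref{eq_cocycle}.
Using Proposition \ref{prop_vanishing} (2) again, we can write
\[
\kappa_{ij}=\varphi(b_{ij})+\kappa_j-\kappa_i
\]
with a $1$-cocycle $(b_{ij})$ of $\cEnd\cE$ and sections $\kappa_i\in H^0(U_i,\cK)$.
Put
\[
g'_{ij}=(1-\varepsilon b_{ij})g_{ij},\qquad \omega'_i=\omega_i-\varepsilon\kappa_i .
\]
Then $g'_{ij}g'_{jl}=g'_{il}$, $g'_{ij}\omega'_j=\omega'_i$ and $X_{\omega'_i}=X'|_{U_i}$.
The pairs $(\cE_i,\omega'_i)$ therefore glue to the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comparison}]
Part (1) is Proposition \ref{prop_topology}, which also shows that a general $\omega$ is transverse.
For (2), it suffices to check that the three morphisms in \eqref{eq_diagram} are smooth.

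The obstruction to extending $\omega_A$ to a given lift of $\cE_A$ lies in $H^1(\wedge^2\cE(t))$,
which vanishes for $t\gg0$. Hence the left morphism is smooth.
The middle one is smooth by Proposition \ref{prop_smooth}.

By Proposition \ref{prop_vanishing} (1) and the Euler sequence, we have $H^1(T_\PP|_X)=0$.
So the embedding of a deformation of $X$ over $A$ extends to a morphism to $\PP\times\Spec A'$ from any lift over $A'$.
This morphism is a closed embedding, since it is one on the closed fiber.
Hence the right morphism is smooth.
\end{proof}

\section{Murphy's law in Picard number one}\label{sec_murphy}

In this section, we produce vector bundles with prescribed deformation spaces and prove Theorem \ref{mainthm}.
The first step is a standard argument with syzygies, which we include for completeness.

\subsection{Vector bundles on projective spaces}

\begin{lem}\label{lem_quot}
Let $N\ge3$, and let
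\[
0\to\cF'\to\cL\to\cF\to0
\]
be an exact sequence of coherent sheaves on $\PP^N$ with $\cL=\cO(-m)^{\oplus w}$.
Let $\Quot$ be the functor of deformations of $\cF$ as a quotient of $\cL$.
\begin{enumerate}
\item If $H^1(\cF(m))=0$, then $\Quot\to\Def_{\cF}$ is smooth.
\item If $H^{N-2}(\cF(m-N-1))=0$, then $\Quot\to\Def_{\cF'}$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a small extension \eqref{eq_small} and a flat deformation $0\to\cF'_A\to\cL\otimes A\to\cF_A\to0$ of the sequence.

(1) Given a flat lift of $\cF_A$, the obstruction to lifting the surjection lies in $\Ext^1(\cL,\cF)=0$.
Any lift is surjective by Nakayama's lemma.

(2) Given a flat lift of $\cF'_A$, the obstruction to lifting the injection lies in $\Ext^1(\cF',\cL)$.
Since $\Ext^1(\cL,\cL)=0$, this group embeds in $\Ext^2(\cF,\cL)$, which vanishes by Serre duality and the assumption.
Any lift is injective with flat cokernel by the local criterion of flatness.
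\end{proof}

\begin{cor}\label{cor_syzygy}
Let $N\ge3$ and let $\cF$ be a coherent sheaf on $\PP^N$.
For every sufficiently large $r$, there is a vector bundle $\cE$ of rank $r$ on $\PP^N$ with $\Def_\cE\sim\Def_\cF$.
\end{cor}

\begin{proof}
For $m\gg0$, the sheaf $\cF(m)$ is globally generated and both assumptions of Lemma \ref{lem_quot} hold.
Hence the kernel $\cF'$ of any surjection $\cO(-m)^{\oplus w}\to\cF$ satisfies $\Def_{\cF'}\sim\Def_\cF$.
We repeat this operation $N$ times, with a new $m$ at each step.
The last kernel is locally free by the syzygy theorem.
In the last step $w$ can be any sufficiently large integer, and hence so can the rank.
\end{proof}

\begin{prop}\label{prop_bundle}
Let $(T,p)$ be as in Theorem \ref{mainthm} and let $N\ge5$.
For every sufficiently large $r$, there is a vector bundle $\cE$ of rank $r$ on $\PP^N$
such that $\Def_\cE$ has the singularity type of $(T_\C,p)$.
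\end{prop}

\begin{proof}
Let $B$ be the surface given by Theorem \ref{thm_vakil}.
Since $N\ge5$, a general choice of $N+1$ sections of $K_B^{\otimes2}$ defines an embedding $B\subset\PP^N$, which may be degenerate.

We first show that $\Hilb_B\to\Def_B$ is smooth.
Take a small extension \eqref{eq_small}, an embedded deformation $B_A$, and an abstract lift $B_{A'}$.
Write $\mathfrak m$ and $\mathfrak m'$ for the maximal ideals of $A$ and $A'$.
The line bundle $\cO_{B_A}(1)\otimes K_{B_A/A}^{\otimes-2}$ is trivial on $B$,
so it is the exponential of a class in $H^1(\mathfrak m\cO_{B_A})$.
By \cite[Th\'eor\`eme 5.5]{Del}, the $A'$-modules $H^i(\cO_{B_{A'}})$ are free and compatible with base change.
Hence $H^1(\mathfrak m'\cO_{B_{A'}})\to H^1(\mathfrak m\cO_{B_A})$ is surjective, and $\cO_{B_A}(1)$ lifts to $B_{A'}$.
The $N+1$ sections lift as well, since $H^1(B,K_B^{\otimes2})=0$ by Kodaira vanishing.
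This proves the smoothness.

Next, we apply Lemma \ref{lem_quot} (2) to $0\to\cI_B\to\cO_{\PP^N}\to\cO_B\to0$.
Its assumption holds because $N-2>\dim B$.
We obtain
\[
\Def_B\sim\Hilb_B\sim\Def_{\cI_B},
\]
and conclude by Corollary \ref{cor_syzygy}.
\end{proof}

\subsection{The case of $n\ge3$}

\begin{proof}[Proof of Theorem \ref{mainthm} for $n\ge3$]
Let $c$ and $N$ be as in Table \ref{tb}.
Then $c\ge3$, $n\le2c$ and $N=n+\binom c2\ge6$.
By Proposition \ref{prop_bundle}, for some $k\ge1$ there is a vector bundle $\cE$ of rank $2k+c$ on $\PP^N$
such that $\Def_\cE$ has the singularity type of $(T_\C,p)$.
By Theorem \ref{thm_comparison}, the Pfaffian locus of a general section of $\wedge^2\cE(t)$, $t\gg0$,
has all the required properties.
\end{proof}

\subsection{The case of $n=2$}

We use the Noether--Lefschetz theorem in the following form \cite[Theorem 1]{RS}.
If $L$ is a very ample line bundle on a smooth projective $3$-fold $X$ and $K_X\otimes L$ is globally generated,
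then $\Pic X\to\Pic D$ is bijective for a very general $D\in|L|$.

\begin{proof}[Proof of Theorem \ref{mainthm} for $n=2$]
Let $X\subset\PP^6$ be the $3$-fold constructed above for $(T,p)$.
Take $m>0$ so large that $H^1(\cO_X(m))=0$ and $H^2(T_X(-m))=0$,
and let $D\in|\cO_X(m)|$ be very general.
Then $D$ is a smooth surface with $\Pic D\simeq\Z$.
It is simply connected by the Lefschetz theorem, and $K_D$ is very ample by adjunction.

The functor $\Def_{(X,D)}$ of deformations of the pair has tangent space $H^1(T_X(-\log D))$
and obstructions in $H^2(T_X(-\log D))$, compatibly with the forgetful morphisms to $\Def_X$ and $\Def_D$ \cite[Section 3.4]{Se}.
Consider the exact sequences
\begin{gather*}
0\to T_X(-\log D)\to T_X\to\cO_D(m)\to0,\\
0\to T_X(-m)\to T_X(-\log D)\to T_D\to0 .
\end{gather*}
We have $H^1(\cO_D(m))=0$, because $H^1(\cO_X(m))=H^2(\cO_X)=0$.
Together with $H^2(T_X(-m))=0$, this shows that both forgetful morphisms are
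surjective on tangent spaces and injective on obstruction spaces.
Hence they are smooth, and
\[
\Def_D\sim\Def_{(X,D)}\sim\Def_X .
\]
Thus $\Def_D$ has the singularity type of $(T_\C,p)$.
\end{proof}

\begin{thebibliography}{BFMT}

\bibitem[BFMT]{BFMT}
V.~Benedetti, S.~A.~Filippini, L.~Manivel and F.~Tanturri,
\emph{Orbital degeneracy loci II: Gorenstein orbits},
Int. Math. Res. Not. IMRN (2020), no.~24, 9887--9932.

\bibitem[Deb]{Deb}
O.~Debarre,
\emph{Th\'eor\`emes de Lefschetz pour les lieux de d\'eg\'en\'erescence},
Bull. Soc. Math. France \textbf{128} (2000), 283--308.

\bibitem[Del]{Del}
P.~Deligne,
\emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{35} (1968), 107--126.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory},
Ergeb. Math. Grenzgeb. (3), vol.~14, Springer, 1988.

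\bibitem[IIM]{IIM}
D.~Inoue, A.~Ito and M.~Miura,
\emph{Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians},
Math. Z. \textbf{292} (2019), 677--703.

\bibitem[KM]{KM}
J.~O.~Kleppe and R.~M.~Mir\'o-Roig,
\emph{The dimension of the Hilbert scheme of Gorenstein codimension $3$ subschemes},
J. Pure Appl. Algebra \textbf{127} (1998), 73--82.

\bibitem[MP]{MP}
M.~Martin-Deschamps and D.~Perrin,
\emph{Sur la classification des courbes gauches},
Ast\'erisque \textbf{184--185} (1990).

\bibitem[Ok]{Ok}
C.~Okonek,
\emph{Notes on varieties of codimension $3$ in $\PP^N$},
Manuscripta Math. \textbf{84} (1994), 421--442.

\bibitem[RS]{RS}
G.~V.~Ravindra and V.~Srinivas,
\emph{The Noether--Lefschetz theorem for the divisor class group},
J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem[Sc]{Sc}
M.~Schlessinger,
\emph{Functors of Artin rings},
Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

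\bibitem[Se]{Se}
E.~Sernesi,
\emph{Deformations of algebraic schemes},
Grundlehren Math. Wiss., vol.~334, Springer, 2006.

\bibitem[Va]{Va}
R.~Vakil,
\emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces},
Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Wa]{Wa}
C.~H.~Walter,
\emph{Pfaffian subschemes},
J. Algebraic Geom. \textbf{5} (1996), 671--704.

\bibitem[We]{We}
J.~Weyman,
\emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Math., vol.~149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
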